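\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bj}{\bar{\jmath}}

\begin{document}

\title{Adaptive estimation in heteroscedastic regression models:\\
{\Large a short proof of asymptotic efficiency}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galtchouk and Pergamenshchikov showed that a penalized weighted least squares
procedure attains the Pinsker constant in a regression model whose noise variance
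depends on the design point and on the regression function. We give a short,
self-contained proof of both the upper and the lower bound, including the oracle
inequality that the upper bound needs. The lower bound comes from a single
integration by parts, under Pinsker's Gaussian prior multiplied by a smooth
approximation of the noise level.\footnote{{\sl AMS Subject Classification}:
primary 62G08; secondary 62G05, 62G20.}\footnote{{\sl Key words}: adaptive
estimation, heteroscedastic regression, oracle inequality, Pinsker's constant,
van Trees inequality.}
\end{abstract}

\section{Introduction}

Suppose that a function $S$ is to be recovered from the observations
\begin{equation}\label{model}
y_l=S(x_l)+\sigma_l(S)\,\xi_l\,,\qquad x_l=l/n\,,\quad 1\le l\le n\,.
\end{equation}
The $\xi_l$ are i.i.d.\ with mean zero, variance one and a finite fourth moment.
The scales $\sigma_l(S)$ are unknown and may depend on $S$. An example from
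econometrics (Goldfeld, Quandt, 1972) is
\begin{equation}\label{example}
\sigma_l^2(S)=c_0+c_1x_l+c_2S^2(x_l)\,,\qquad c_0,c_1,c_2>0\,.
\end{equation}

The exact asymptotics of the minimax quadratic risk over a Sobolev ball were found
by Pinsker, 1980, for white noise, and by Nussbaum, 1985, for regression with
constant variance. Efromovich, Pinsker, 1996, treated variances that depend on the
design point only. For model \eqref{model}, Galtchouk, Pergamenshchikov, 2008a,
constructed an adaptive procedure and proved an oracle inequality for it. In a
second paper, 2008b, cited below as [GP], they proved that the procedure is
asymptotically efficient. The journal version of 2009 follows the same scheme, and
we know of no other proof for this model.

Our purpose is to prove the efficiency theorem of [GP] more simply. The main gain
is in the lower bound. There the prior must put more signal where there is more
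noise. In [GP] this is done by cutting $[0,1]$ into a growing number of intervals,
each with its own kernel and Fourier basis. The prior is then shown to leave the
Sobolev ball with probability smaller than any power of $1/n$, the estimator is
projected onto the ball, and two optimization problems are solved. We replace this
construction by two steps.

First, we take $S=wf$, where $f$ has Pinsker's stationary Gaussian prior and $w$
is one fixed smooth function close to the noise level. After division by $w$ the
noise is nearly homogeneous, and the van Trees inequality gives a sharp bound for
the error at each point $x$. No partition and no optimization are needed. Second,
we put a cutoff inside the van Trees inequality. It is then enough that the prior
lie in the ball with probability tending to one, which follows from Chebyshev's
inequality.

For the upper bound we do not quote the oracle inequality of 2008a. We prove a
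substitute for the square root of the risk, by factoring a difference of squares.
Finite differences place the empirical Fourier coefficients directly in an
ellipsoid, so they are never compared with the integral ones.

Several ingredients are known. The weights and the prior variances are Pinsker's,
and a discrete ellipsoid appears, in a spline basis, in Nussbaum, 1985. The van
Trees inequality was brought to minimax theory by Gill, Levit, 1995, and applied to
Pinsker's bound by Belitser, Levit, 1995. Our Theorem~\ref{Th.vT} is a case of its
weighted form (Bobrovsky, Mayer-Wolf, Zakai, 1987; see also Young, 2026), with the
information terms computed as in [GP]. Controlling a risk estimate by moments summed
over a finite family goes back to Li, 1987. Oracle inequalities of square-root type
are known for Gaussian noise of constant variance (Kneip, 1994; Bellec, Zhang,
2021). We have not found the prior $wf$ used for this purpose before. None of the
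results of these papers is assumed below.

Sections~\ref{Ad} and~\ref{Co} recall the procedure and the conditions, and
Section~\ref{M} states the theorems. Section~\ref{U} proves the upper bound.
Sections~\ref{Tr} and~\ref{Fa} prepare the lower bound, which is proved in
Section~\ref{L}. The Appendix has two lemmas on the trigonometric basis, and an
example showing that a variance bound left implicit in [GP] cannot be omitted.

\section{Adaptive procedure}\label{Ad}

Write $[x]$ for the integer part of $x$ and $|a|$ for the Euclidean norm of a
vector. Put $(f,h)_n=n^{-1}\sum_{l=1}^nf(x_l)h(x_l)$ and $\|f\|_n^2=(f,f)_n$. Let
\[
\phi_1=1\,,\qquad \phi_{2i}(x)=\sqrt2\cos(2\pi ix)\,,\qquad
\phi_{2i+1}(x)=\sqrt2\sin(2\pi ix)\,.
\]
With $Y=(y_1,\dots,y_n)$ and $\hat\theta_j=(Y,\phi_j)_n$, a weight vector
$\lambda\in[0,1]^n$ defines the estimator
$\hat S_\lambda=\sum_{j=1}^n\lambda_j\hat\theta_j\phi_j$.

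Let $n\ge3$, $\ve=1/\ln n$ and $m=[\ve^{-2}]$. The family $\Lambda$ consists of the
vectors
\begin{equation}\label{weights}
\lambda_j=\mathbf 1_{\{j\le j_0\}}+\bigl(1-(j/\omega)^\beta\bigr)\mathbf 1_{\{j_0<j\le\omega\}}
\end{equation}
indexed by $\beta\in\{1,\dots,[\ve^{-1/2}]\}$ and $t\in\{\ve,2\ve,\dots,m\ve\}$,
where $j_0=[\omega/\ln n]$ and
\[
\omega=\omega(\beta,t)=(A_\beta\,t\,n)^{1/(2\beta+1)}\,,\qquad
A_\beta=\frac{(\beta+1)(2\beta+1)}{\pi^{2\beta}\beta}\,.
\]
Each such vector is nonincreasing and has $\lambda_n=0$, since
$\omega\le(n\ln n)^{1/3}<n$. Also $\operatorname{card}\Lambda\le\ln^{5/2}n$.

The average variance is estimated by
$\hat\varsigma_n=\sum_{j=l_n+1}^n\hat\theta_j^2$, where $l_n=[n^{1/3}+1]$. Let
$\rho=1/(3+\ln^\gamma n)$ for a fixed $\gamma>0$, and define the cost function
\begin{equation}\label{cost}
J_n(\lambda)=-\sum_{j=1}^n(2\lambda_j-\lambda_j^2)\,\hat\theta_j^2
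+\frac{\hat\varsigma_n}{n}\,D(\lambda)\,,\qquad
D(\lambda)=2\sum_{j=1}^n\lambda_j+\rho|\lambda|^2\,.
\end{equation}
The procedure of [GP] is $\hat S_*=\hat S_{\hat\lambda}$, where $\hat\lambda$
minimizes $J_n$ over $\Lambda$.

For odd $n$, the functions $\phi_1,\dots,\phi_n$ are orthonormal for
$(\cdot,\cdot)_n$. For even $n$ this holds once $\phi_n$ is divided by $\sqrt2$,
and we make that replacement from now on. As $\lambda_n=0$, it affects only the
formula for $\hat\varsigma_n$, which becomes
\begin{equation}\label{varest}
\hat\varsigma_n=\sum_{j=1}^nc_j\hat\theta_j^2\,,\qquad
c_j=\mathbf 1_{\{j>l_n\}}+\mathbf 1_{\{j=n,\ n\text{ even}\}}\,.
\end{equation}

\section{Conditions}\label{Co}

Let $|f|_1$, $\|f\|$ and $|f|_*$ be the $L_1$, $L_2$ and supremum norms on $[0,1]$.
Fix an integer $k\ge1$ and $r>0$, both unknown to the statistician. The class
$W_r^k$ consists of the $1$-periodic, $k$ times differentiable functions with
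\[
\|f\|_W^2:=\sum_{i=0}^k\|f^{(i)}\|^2\le r\,.
\]
The scales have the form $\sigma_l(S)=g(x_l,S)$, where $g\ge0$ is square integrable
in $x$. We put $g_0(x)=g(x,0)$ and
\[
\varsigma(S)=\int_0^1g^2(x,S)\dd x\,,\qquad
\varsigma_n=\varsigma_n(S)=\frac1n\sum_{l=1}^n\sigma_l^2(S)\,.
\]
The conditions of [GP] are the following.
\begin{itemize}
\item[$\bH_1)$] {\em Uniformly on $W_r^k$, $\varsigma_n(S)-\varsigma(S)\to0$. The
functional $\varsigma$ is bounded on $W_r^k$, and
\begin{equation}\label{pos}
g_*=\inf_{0\le x\le1}\ \inf_{S\in W_r^k}g^2(x,S)>0\,.
\end{equation}}
\item[$\bH_2)$] {\em For each $x$, the map $S\mapsto g^2(x,S)$ is Fr\'echet
differentiable on $C[0,1]$, with derivative $\bL_{x,S}$.}
\item[$\bH_3)$] {\em There is a constant $C^*$ such that, for all $x$ and all
$S,f\in C[0,1]$,
\[
|\bL_{x,S}(f)|\le C^*\bigl(|S(x)f(x)|+|f|_1+\|S\|\,\|f\|\bigr)\,.
\]}
\item[$\bH_4)$] {\em The function $g_0$ is continuous, and
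$\sup_x|g^2(x,S)-g_0^2(x)|\to0$ as $|S|_*\to0$.}
\end{itemize}
They hold for \eqref{example}. The proof of the upper bound in [GP] also uses a
bound $\sigma_*$ on the individual variances, which is the standing assumption (2.2)
of the paper 2008a. We state it explicitly, in a weaker form.
\begin{itemize}
\item[$\bH_0)$] {\em The quantity
$\sigma_*=\max\bigl(1,\ \sup_{S\in W_r^k}\max_l\sigma_l^2(S)\bigr)$ is
$O(n^\delta)$ for every $\delta>0$.}
\end{itemize}
This follows from $\bH_2)$--$\bH_4)$. Indeed, the mean value theorem gives
$g^2(x,S)\le g_0^2(x)+C^*(|S|_*^2+|S|_1+\|S\|^2)$, and on $W_r^k$ we have
$|S|_*^2\le\|S\|^2+2\|S\|\,\|S'\|\le2r$.

\section{Main results}\label{M}

Fix $\xi^*\ge3$. Let $\mathcal P_*$ be the set of noise densities with mean zero,
variance one and fourth moment at most $\xi^*$. It contains the standard Gaussian
density. The risk of an estimator $\hat S$ is
\[
\cR_n(\hat S,S)=\sup_{p\in\mathcal P_*}\E_{S,p}\|\hat S-S\|_n^2\,.
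\]
Put $\theta_j=(S,\phi_j)_n$, $\kappa=\xi^*\sigma_*^2$ and
\[
R(\lambda)=\sum_{j=1}^n(1-\lambda_j)^2\theta_j^2+(1+\rho)\,\frac{\varsigma_n|\lambda|^2}{n}\,.
\]

\begin{theorem}\label{Th.or}
Assume \eqref{pos}. There is a constant $C=C(r,g_*)$ such that, for all $n\ge3$ and
$S\in W_r^k$,
\[
\sqrt{\cR_n(\hat S_*,S)}\le\min_{\lambda\in\Lambda}\sqrt{R(\lambda)}
+C\sqrt{\frac{\kappa\operatorname{card}\Lambda}{n}}\,.
\]
\end{theorem}

The next two statements form the efficiency theorem of [GP] (Theorems 4.2 and 4.3
there). The Pinsker constant is
\[
\gamma_k(S)=\Gamma_k^*\,r^{\frac1{2k+1}}\,\varsigma(S)^{\frac{2k}{2k+1}}\,,\qquad
\Gamma_k^*=(2k+1)^{\frac1{2k+1}}\Bigl(\frac{k}{\pi(k+1)}\Bigr)^{\frac{2k}{2k+1}}\,.
\]

\begin{theorem}\label{Th.up}
Under $\bH_0)$ and $\bH_1)$,
\[
\limsup_{n\to\infty}\ n^{\frac{2k}{2k+1}}\sup_{S\in W_r^k}
\frac{\cR_n(\hat S_*,S)}{\gamma_k(S)}\le1\,.
\]
\end{theorem}

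\begin{theorem}\label{Th.low}
Under \eqref{pos} and $\bH_2)$--$\bH_4)$,
\[
\liminf_{n\to\infty}\ n^{\frac{2k}{2k+1}}\inf_{\hat S}\sup_{S\in W_r^k}
\frac{\cR_n(\hat S,S)}{\gamma_k(S)}\ge1\,,
\]
where the infimum is over all estimators.
\end{theorem}

In particular, $\hat S_*$ is asymptotically efficient under $\bH_1)$--$\bH_4)$.

\begin{remark}
In [GP], the statement of the upper bound omits the variance bound, and that of the
lower bound omits \eqref{pos}. Both are used in the proofs there: the first in the
estimate of $\Delta_2(n)$ in Section~5, the second in Theorem~6.1 and
Proposition~7.4. Appendix~\ref{A.ex} shows that Theorem~\ref{Th.up} is false under
$\bH_1)$ alone. Of \eqref{pos}, our lower bound uses only that $g_0>0$.
\end{remark}

Both bounds produce the constant through the same two identities. Let $r,v>0$ and
$\omega^{2k+1}=A_krn/v$. Since $\int_0^1u^k(1-u^k)\dd u=(\pi^{2k}A_k)^{-1}$ and
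$\int_0^1(1-u^k)\dd u=k/(k+1)$, we have
\begin{align}
\frac{v\omega}{n}\int_0^1u^k(1-u^k)\dd u&=\frac{r}{(\pi\omega)^{2k}}\,,\label{id1}\\
\frac{v\omega}{n}\int_0^1(1-u^k)\dd u&=\Gamma_k^*\,r^{\frac1{2k+1}}
\Bigl(\frac vn\Bigr)^{\frac{2k}{2k+1}}\,.\label{id2}
\end{align}

\section{Upper bound}\label{U}

Fix $S\in W_r^k$ and $p\in\mathcal P_*$, and write $\sigma_l=\sigma_l(S)$. In this
section sums over $j$ run from $1$ to $n$, and $C$ depends only on $r$ and $g_*$.
We have
\[
\hat\theta_j=\theta_j+\eta_j\,,\qquad
\eta_j=\frac1n\sum_{l=1}^n\sigma_l\xi_l\phi_j(x_l)\,.
\]

\begin{lemma}\label{Le.noise}
For every $a\in\bbr^n$ and every monotone $b\in\bbr_+^n$,
\[
\E\Bigl(\sum a_j\eta_j\Bigr)^2\le\frac{\kappa|a|^2}{n}\,,\qquad
\E\Bigl(\sum b_j\Bigl(\eta_j^2-\frac{\varsigma_n}n\Bigr)\Bigr)^2\le\frac{\kappa|b|^2}{n^2}\,.
\]
Moreover, $\E(\hat\varsigma_n-\varsigma_n)^2\le C\kappa/n$.
\end{lemma}

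\begin{proof}
The first expectation is at most
$\sigma_*\|\sum a_j\phi_j\|_n^2/n=\sigma_*|a|^2/n$.

For the second, put $Q_{ll'}=n^{-1}\sum_jb_j\phi_j(x_l)\phi_j(x_{l'})$. Then
$\sum_{l,l'}Q_{ll'}^2=|b|^2$ and
$\sum b_j\eta_j^2=n^{-1}\sum_{l,l'}Q_{ll'}\sigma_l\sigma_{l'}\xi_l\xi_{l'}$.
This quadratic form has variance
\[
\frac1{n^2}\Bigl((\E\xi_1^4-1)\sum_lQ_{ll}^2\sigma_l^4
+2\sum_{l\ne l'}Q_{ll'}^2\sigma_l^2\sigma_{l'}^2\Bigr)
\le\frac{(\xi^*-1)\sigma_*^2|b|^2}{n^2}\,.
\]
By Lemma~\ref{Le.trig}(i), its mean $n^{-1}\sum_lQ_{ll}\sigma_l^2$ differs from
$\varsigma_n\sum b_j/n$ by at most $\sigma_*|b|/n$. Adding the square of this
difference to the variance gives the second bound.

Finally, by \eqref{varest},
\[
\hat\varsigma_n-\varsigma_n=\sum c_j\theta_j^2+2\sum c_j\theta_j\eta_j
+\sum c_j\Bigl(\eta_j^2-\frac{\varsigma_n}n\Bigr)
+\frac{\varsigma_n}{n}\Bigl(\sum c_j-n\Bigr)\,.
\]
Lemma~\ref{Le.ell} with $i=1$ gives $\sum c_j\theta_j^2\le r/l_n^2\le rn^{-2/3}$.
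The last term is at most $\sigma_*l_n/n\le2\sigma_*n^{-2/3}$ in absolute value. The
two middle terms have second moments at most $C\kappa/n$ by the bounds just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.or}]
Substituting $\hat\theta_j=\theta_j+\eta_j$ into the cost \eqref{cost} and into the
loss gives
\begin{equation}\label{two}
\begin{aligned}
J_n(\lambda)+\sum(\theta_j^2+2\theta_j\eta_j)&=R(\lambda)+Z_1(\lambda)\,,\\
\|\hat S_\lambda-S\|_n^2&\le R(\lambda)+Z_2(\lambda)\,,
\end{aligned}
\end{equation}
where
\begin{align*}
Z_1(\lambda)&=2\sum(1-\lambda_j)^2\theta_j\eta_j
-\sum(2\lambda_j-\lambda_j^2)\Bigl(\eta_j^2-\frac{\varsigma_n}n\Bigr)
+\frac{\hat\varsigma_n-\varsigma_n}{n}\,D(\lambda)\,,\\
Z_2(\lambda)&=-2\sum\lambda_j(1-\lambda_j)\theta_j\eta_j
+\sum\lambda_j^2\Bigl(\eta_j^2-\frac{\varsigma_n}n\Bigr)\,.
\end{align*}
The sequences $2\lambda_j-\lambda_j^2$ and $\lambda_j^2$ are monotone and lie
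between $0$ and $2\lambda_j$. Also $D(\lambda)\le3\sqrt n\,|\lambda|$ and
$\varsigma_n\ge g_*$. So Lemma~\ref{Le.noise} yields
\[
\E\bigl(Z_1^2(\lambda)+Z_2^2(\lambda)\bigr)
\le\frac{C\kappa}{n}\Bigl(\sum(1-\lambda_j)^2\theta_j^2+\frac{|\lambda|^2}{n}\Bigr)
\le\frac{C\kappa}{n}\,R(\lambda)\,.
\]
Define $U\ge0$ by
$U^2=\sum_{\lambda\in\Lambda}(Z_1^2(\lambda)+Z_2^2(\lambda))/R(\lambda)$, with
$0/0=0$. Then $\E U^2\le C\kappa\operatorname{card}\Lambda/n$, and
$|Z_i(\lambda)|\le U\sqrt{R(\lambda)}$ for $i=1,2$ and all $\lambda\in\Lambda$.

For any $\lambda\in\Lambda$ we have $J_n(\hat\lambda)\le J_n(\lambda)$, so the first
line of \eqref{two} gives
\[
R(\hat\lambda)-R(\lambda)\le U\Bigl(\sqrt{R(\hat\lambda)}+\sqrt{R(\lambda)}\Bigr)\,,
\quad\text{whence}\quad
\sqrt{R(\hat\lambda)}\le\sqrt{R(\lambda)}+U\,.
\]
The second line then gives
$\|\hat S_*-S\|_n\le\sqrt{R(\hat\lambda)}+U\le\sqrt{R(\lambda)}+2U$. It remains to
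apply Minkowski's inequality and take the supremum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.up}]
All limits below are uniform in $S\in W_r^k$. By $\bH_1)$, $v=\varsigma(S)$ stays
in a compact subset of $(0,\infty)$. So for large $n$ the family $\Lambda$ contains
a vector $\lambda$ with $\beta=k$ and $|t-r/v|\le\ve$. Its cutoff $\omega$ satisfies
$\omega^{2k+1}\sim A_krn/v$.

With $\mu_j=2n\sin(\pi[j/2]/n)$, we claim that
\[
1-\lambda_j\le(1+o(1))\Bigl(\frac{\mu_j}{\pi\omega}\Bigr)^k\,,\qquad1\le j\le n\,.
\]
For $j\le j_0$ the left side is zero. For $j_0<j\le\omega+1$ it is at most
$(j/\omega)^k$, and $\mu_j\sim\pi j$ because $j_0\to\infty$ and $\omega/n\to0$. From
$j=[\omega]+1$ on, the left side is constant and $\mu_j$ is nondecreasing. This
proves the claim.

By Lemma~\ref{Le.ell}, it follows that
$\sum(1-\lambda_j)^2\theta_j^2\le(1+o(1))\,r(\pi\omega)^{-2k}$. Further,
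$\rho\to0$, $\varsigma_n\sim v$ and $|\lambda|^2\sim\omega\int_0^1(1-u^k)^2\dd u$.
Using \eqref{id1} and then \eqref{id2}, we get
\begin{align*}
R(\lambda)&\le(1+o(1))\,\frac{v\omega}{n}\int_0^1\bigl(u^k(1-u^k)+(1-u^k)^2\bigr)\dd u\\
&=(1+o(1))\,\gamma_k(S)\,n^{-\frac{2k}{2k+1}}\,.
\end{align*}
By $\bH_0)$, $\kappa\operatorname{card}\Lambda/n=o(n^{-2k/(2k+1)})$. Since
$\gamma_k(S)$ is bounded away from zero, Theorem~\ref{Th.or} completes the proof.
\end{proof}

\section{Lower bound for parametric models}\label{Tr}

Let $z\mapsto S_z$ be a linear map from $\bbr^d$ to $C[0,1]$. Write $\E_z$ for the
expectation in model \eqref{model} with $S=S_z$ and standard Gaussian noise. Let
$\Phi$ be the density of independent $\mathcal N(0,\tau_j^2)$ coordinates, with
$\tau_j>0$. Let $G\subset\bbr^d$ be an open set on which every $g(x_l,S_z)$ is
positive. Finally, let $\chi:\bbr^d\to[0,1]$ be a $C^1$ function with compact
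support in $G$.

For a direction $a\in\bbr^d$, denote by $\partial_a$ the derivative in $z$ along
$a$, and put $h=S_a$,
\begin{gather*}
F=\sup_{z\in G}\sum_{l=1}^n\frac{h^2(x_l)}{g^2(x_l,S_z)}\,,\qquad
B=\sup_{z\in G}\sum_{l=1}^n\frac{\bL_{x_l,S_z}^2(h)}{2g^4(x_l,S_z)}\,,\\
I=\sum_j\frac{a_j^2}{\tau_j^2}\,,\qquad K=\sup_z|\partial_a\chi(z)|\,.
\end{gather*}

\begin{theorem}\label{Th.vT}
Assume $\bH_2)$ and $\bH_3)$, and let $a\ne0$ and $F+B<\infty$. For every
$x\in[0,1]$ and every real statistic $T$,
\[
\int_G\E_z\bigl(T-S_z(x)\bigr)^2\,\Phi(z)\dd z\ \ge\
\frac{h^2(x)\,\bigl(\int\chi\Phi\dd z\bigr)^2}{\bigl(\sqrt{F+B+I}+K\bigr)^2}\,.
\]
\end{theorem}

\begin{proof}
We may suppose that the left side is finite. For $z\in G$ let $p(y,z)$ be the
density of the observations multiplied by $\Phi(z)$. Let $\tilde\E$ denote
integration against $p$ over $\bbr^n\times G$; its total mass is at most one. By
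$\bH_2)$ and $\bH_3)$, $p$ is differentiable in $z$ with locally bounded gradient.
With $\sigma_l=g(x_l,S_z)$ and $\xi_l=(y_l-S_z(x_l))/\sigma_l$, the score is
\[
\varrho=\partial_a\ln p=\sum_{l=1}^n\Bigl(\frac{h(x_l)}{\sigma_l}\,\xi_l
+\frac{\bL_{x_l,S_z}(h)}{2\sigma_l^2}\,(\xi_l^2-1)\Bigr)-\sum_j\frac{a_jz_j}{\tau_j^2}\,.
\]
Given $z$, the variables $\xi_l$ and $\xi_l^2-1$ are centered and uncorrelated, with
variances $1$ and $2$. Hence $\tilde\E\varrho^2\le F+B+I$, and so
\[
\tilde\E(\chi\varrho+\partial_a\chi)^2\le\bigl(\sqrt{F+B+I}+K\bigr)^2\,.
\]
For fixed $y$, the function $z\mapsto(T(y)-S_z(x))\chi(z)p(y,z)$ is Lipschitz with
compact support. Its derivative along $a$ therefore integrates to zero. Integrating
this identity over $y$ gives
\[
\tilde\E\bigl(T-S_z(x)\bigr)(\chi\varrho+\partial_a\chi)=h(x)\int\chi\Phi\dd z\,.
\]
Fubini's theorem applies because both factors on the left are square integrable.
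The Cauchy--Schwarz inequality now gives the result.
\end{proof}

\section{Parametric family}\label{Fa}

Assume the hypotheses of Theorem~\ref{Th.low}. Fix $r_0\in(0,r)$ and a smooth
$1$-periodic function $w$ with $0<w\le g_0$ on $[0,1]$. Define $v$ and $\omega$ by
\[
v=\|w\|^2\,,\qquad\omega^{2k+1}=A_kr_0n/v\,.
\]
In this section and the next, $n$ is large, and $C$ does not depend on $n$, $x$,
$z$ or the estimator.

Write $\bj=2[j/2]$ and let $\cJ=\{j:\sqrt\omega\le\bj<\omega\}$. Sums over $j$ now
run over $\cJ$. For $j\in\cJ$ and $z\in\bbr^{\cJ}$, put
\[
\lambda_j=1-(\bj/\omega)^k\,,\qquad\tau_j^2=\frac{\lambda_j}{n(1-\lambda_j)}\,,\qquad
f_z=\sum z_j\phi_j\,,\qquad S_z=wf_z\,.
\]
The set $\cJ$ is a union of cosine--sine pairs. Consequently, for all $x$,
\begin{equation}\label{pairs}
\sum b_j\phi_j^2(x)=\sum b_j\quad\text{whenever $b_j$ depends only on $\bj$.}
\end{equation}

\begin{prop}\label{Pr.fam}
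For all $z$,
\[
\|S_z\|_W\le C\omega^k|z|\qquad\text{and}\qquad|S_z|_*\le C\omega^{-1/4}\|S_z\|_W\,.
\]
If $\vartheta$ has the density $\Phi$, then $\|S_\vartheta\|_W^2\to r_0$ in
probability.
\end{prop}

\begin{proof}
We have $\|f_z^{(i)}\|^2=\sum(\pi\bj)^{2i}z_j^2$, so
$\|f_z^{(i)}\|\le\omega^{-1/2}\|f_z^{(k)}\|$ for $i<k$. Since $w$ is smooth and
bounded away from zero, Leibniz's rule gives, uniformly in $z$,
\begin{equation}\label{leib}
\|S_z\|_W=\bigl(1+O(\omega^{-1/2})\bigr)\,\|wf_z^{(k)}\|\,.
\end{equation}
The first inequality follows. So does the second, because
\[
|S_z|_*\le C\sum|z_j|\le C\,\|f_z'\|\Bigl(\sum_{j\ge\sqrt\omega}j^{-2}\Bigr)^{1/2}
\le C\omega^{-1/4}\|wf_z^{(k)}\|\,.
\]
Now let $q=\|wf_\vartheta^{(k)}\|^2$, and note that
\begin{equation}\label{var}
(\pi\bj)^{2k}\tau_j^2=n^{-1}(\pi\omega)^{2k}\lambda_j(1-\lambda_j)\,.
\end{equation}
Pairing as in \eqref{pairs}, we see that the variance of $f_\vartheta^{(k)}(x)$ is
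the sum of these numbers, whatever $x$ is. By \eqref{id1} with $r_0$ in place of $r$,
\[
\E q=\frac vn\,(\pi\omega)^{2k}\sum\lambda_j(1-\lambda_j)\to r_0\,.
\]
Moreover, $q$ is a nonnegative quadratic form in the standard Gaussian variables
$\vartheta_j/\tau_j$. By \eqref{var}, its matrix $M$ has operator norm
$\|M\|\le C\omega^{2k}/n\to0$. Hence
$\operatorname{Var}q=2\operatorname{tr}M^2\le2\|M\|\,\E q\to0$. Chebyshev's
inequality and \eqref{leib} finish the proof.
\end{proof}

Let $G$ be the open ellipsoid $\{z:\|S_z\|_W^2<r\}$. For $z\in G$ we have
$S_z\in W_r^k$ and $|S_z|_*\le C\omega^{-1/4}$. By $\bH_4)$ and the positivity of
$g_0$, uniformly in $z\in G$ and $x\in[0,1]$,
\begin{equation}\label{flat}
g^2(x,S_z)\sim g_0^2(x)\,,\qquad\gamma_k(S_z)\sim\gamma_k(0)\,.
\end{equation}

Fix a $C^1$ function $\psi:\bbr\to[0,1]$ that equals $1$ on a neighbourhood of
$[0,\sqrt{r_0}]$ and $0$ on a neighbourhood of $[\sqrt r,\infty)$. Put
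$\chi(z)=\psi(\|S_z\|_W)$. This is a $C^1$ function with compact support in $G$, and
Proposition~\ref{Pr.fam} gives
\begin{equation}\label{cut}
\int\chi\Phi\dd z\to1\,,\qquad|\partial_a\chi|\le C\|S_a\|_W\le C\omega^k|a|\,.
\end{equation}

\section{Lower bound}\label{L}

\begin{proof}[Proof of Theorem~\ref{Th.low}]
Put $N=\sum\lambda_j$, so that $N\sim\omega\int_0^1(1-u^k)\dd u$. Fix $x\in[0,1]$.
We apply Theorem~\ref{Th.vT} to the family of Section~\ref{Fa}, in the direction
$a_j=\lambda_j\phi_j(x)$. Then
\[
h(u)=w(u)f_a(u)=2w(u)\sum_{i:\,2i\in\cJ}\lambda_{2i}\cos\bigl(2\pi i(u-x)\bigr)\,.
\]
By \eqref{pairs} and orthonormality,
\[
h(x)=w(x)N\,,\qquad\|f_a\|_n^2=\|f_a\|^2=|a|^2=\sum\lambda_j^2\le N\,.
\]

We bound the four terms of the denominator, uniformly in $x$. From $w\le g_0$ and
\eqref{flat}, and from \eqref{pairs}, respectively,
\[
F\le(1+o(1))\,n\sum\lambda_j^2\,,\qquad I=n\sum\lambda_j(1-\lambda_j)\,.
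\]
Thus $F+I\le(1+o(1))\,nN$. Lemma~\ref{Le.trig}(ii) gives $|h|_1\le C\ln\omega$. So,
by $\bH_3)$ and \eqref{flat},
\[
B\le Cn\Bigl(\sup_{z\in G}|S_z|_*^2\,\bigl(\|h\|_n^2+\|h\|^2\bigr)+|h|_1^2\Bigr)
\le Cn\bigl(\sqrt\omega+\ln^2\omega\bigr)=o(nN)\,.
\]
Lastly, \eqref{cut} gives $K^2\le C\omega^{2k+1}\le Cn=o(nN)$.

Theorem~\ref{Th.vT} and \eqref{cut} now show that, uniformly over $x$ and over all
estimators $\hat S$,
\begin{equation}\label{point}
\int_G\E_z\bigl(\hat S(x)-S_z(x)\bigr)^2\,\Phi(z)\dd z\ge(1-o(1))\,\frac{w^2(x)N}{n}\,.
\end{equation}
Average this over $x=x_1,\dots,x_n$. Since $\|w\|_n^2\to v$, identity \eqref{id2}
with $r_0$ in place of $r$ yields
\[
\sup_{z\in G}\cR_n(\hat S,S_z)\ge(1-o(1))\,\frac{vN}{n}
=(1-o(1))\,\Gamma_k^*\,r_0^{\frac1{2k+1}}\Bigl(\frac vn\Bigr)^{\frac{2k}{2k+1}}\,.
\]
By \eqref{flat}, the lower limit in the theorem is therefore at least
\[
(r_0/r)^{\frac1{2k+1}}\,\bigl(v/\varsigma(0)\bigr)^{\frac{2k}{2k+1}}\,.
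\]

It remains to let $r_0\uparrow r$ and $v\uparrow\varsigma(0)=\|g_0\|^2$. The latter
is possible because the functions $\min\{g_0(x),\ \min g_0+sx(1-x)\}$ increase to
$g_0$ on $(0,1)$ as $s\to\infty$. Each of them is positive and continuous with equal
values at $0$ and $1$, so it is a uniform limit of positive trigonometric
polynomials lying below it.
\end{proof}

\begin{remark}
Integrating \eqref{point} over $x\in[0,1]$ gives the same lower bound for the loss
$\|\hat S-S\|^2$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Properties of the trigonometric basis}

\begin{lemma}\label{Le.ell}
Let $\mu_j=2n\sin(\pi[j/2]/n)$ for $1\le j\le n$. This sequence is nondecreasing and
$\mu_j\ge2(j-1)$. If $S\in W_r^k$ and $\theta_j=(S,\phi_j)_n$, then
\[
\sum_{j=1}^n\mu_j^{2i}\theta_j^2\le r\,,\qquad1\le i\le k\,.
\]
\end{lemma}

\begin{proof}
The first assertion holds because on $[0,\pi/2]$ the sine is increasing and
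$\sin u\ge2u/\pi$.

Let $\Delta f(x)=n(f(x+1/n)-f(x))$. For a $1$-periodic $f$ with square integrable
derivative, $(\Delta f(x))^2\le n\int_x^{x+1/n}(f')^2$. Summing over the design
points gives $\|\Delta f\|_n\le\|f'\|$, and integrating gives
$\|\Delta f\|\le\|f'\|$. As $\Delta$ commutes with differentiation,
\[
\|\Delta^iS\|_n\le\|\Delta^{i-1}S'\|\le\dots\le\|S^{(i)}\|\le\sqrt r\,.
\]
On the design, $\Delta$ annihilates $\phi_1$ and acts on the span of
$\phi_{2s},\phi_{2s+1}$ as $\mu_{2s}$ times a rotation. For even $n$ it multiplies
$\phi_n$ by $-\mu_n$. Hence $\|\Delta^iS\|_n^2=\sum_j\mu_j^{2i}\theta_j^2$.
\end{proof}

\begin{lemma}\label{Le.trig}
{\rm(i)} If $b\in\bbr_+^n$ is monotone, then
$\bigl|\sum_{j=1}^nb_j(\phi_j^2(x_l)-1)\bigr|\le|b|$ for all $l$.

{\rm(ii)} If $1\le s\le s'$ and $1\ge b_s\ge\dots\ge b_{s'}\ge0$, then
\[
\int_0^1\Bigl|\sum_{i=s}^{s'}b_i\cos(2\pi iu)\Bigr|\dd u\le1+\ln s'\,.
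\]
\end{lemma}

\begin{proof}
(i) The sum equals $\sum_{1\le i<n/2}(b_{2i}-b_{2i+1})\cos(4\pi ix_l)$. By
monotonicity, its absolute value is at most $\max_jb_j$.

(ii) A sum of $\cos(2\pi iu)$ over consecutive integers $i$ is at most
$1/|\sin\pi u|$ in absolute value. By Abel summation the same bound holds for the
integrand, which is also at most $s'$. So the integral does not exceed
$2\int_0^{1/2}\min\{s',1/(2u)\}\dd u=1+\ln s'$.
\end{proof}

\subsection{A bound on the individual variances is needed}\label{A.ex}

This example is not used in the proofs above. Let $d=2000$, and let $g$ be
independent of $S$. For every prime $p>d$ put
\[
g^2(l/p)=1+(p-1)/d\quad(1\le l\le d)\,,\qquad g^2(l/p)=1\quad(d<l<p)\,,
\]
and put $g^2=2$ at all other points. For each $p$, a design contains either all of
these $p-1$ points or none, and the average of $g^2$ over them is $2$. So
$\varsigma_n=\varsigma=2$ for every $n$, and $\bH_1)$ holds.

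Take $S=0$, Gaussian noise and a large prime $n$. Then $n/d\le\sigma_l^2\le2n/d$
for $l\le d$, and $\sigma_l^2\le2$ for $l>d$. Let $\lambda\in\Lambda$ correspond to
$(\beta,t)=(1,m\ve)$. Its cutoff $\omega$ is the largest in the family, and is of
order $(n\ln n)^{1/3}$. Write $\sqrt n\,\hat\theta_j=u_j+e_j$, where $u_j$ collects
the terms with $l\le d$. Then $\E e_j^2\le2$. By independence and Markov's
inequality, the event
\[
1\le\xi_l\le2\ \ (l\le d)\,,\qquad\sum_{l>d}\sigma_l^2\xi_l^2\le8n\,,\qquad
\sum_{j\le\omega}e_j^2\le8\omega
\]
has probability at least $\frac12\mathbf P(1\le\xi_1\le2)^d$.

On this event $\hat\varsigma_n\le\|Y\|_n^2\le16$ and $|u_j|\le4\sqrt d$. For even
$j\le\omega$ we also have $u_j\ge\sqrt d$, since $\phi_j(x_l)\ge1$ for $l\le d$.
There are at least $\omega/5$ even indices $j\le\omega/2$, and $\lambda_j\ge1/2$ for
each of them. Using $(u+e)^2\ge u^2/2-e^2$ and $D(\lambda)\le3\omega$, we obtain
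\[
nJ_n(\hat\lambda)\le nJ_n(\lambda)
\le-\frac12\Bigl(\frac{d\omega}{10}-8\omega\Bigr)+48\omega=-48\omega\,.
\]
On the other hand,
\[
-J_n(\hat\lambda)\le2\sum_j\hat\lambda_j\hat\theta_j^2
\le2\|\hat S_*\|_n\Bigl(\sum_{j\le\omega}\hat\theta_j^2\Bigr)^{1/2}
\le C\|\hat S_*\|_n\sqrt{\omega/n}\,.
\]
So $\cR_n(\hat S_*,0)\ge c\,\omega/n\ge c'n^{-2/3}(\ln n)^{1/3}$ along the primes,
with constants $c,c'>0$. For this $g$, the upper limit in Theorem~\ref{Th.up} is
infinite for every $k\ge1$.

\begin{thebibliography}{99}

\bibitem{BL} Belitser, E.N., Levit, B.Y. (1995). On minimax filtering over
ellipsoids. {\sl Math. Methods Statist.} {\bf 4}, 259--273.

\bibitem{BZ} Bellec, P.C., Zhang, C.-H. (2021). Second order Stein: SURE for SURE
and other applications in high-dimensional inference. {\sl Ann. Statist.} {\bf 49};
arXiv:1811.04121.

\bibitem{BMZ} Bobrovsky, B.Z., Mayer-Wolf, E., Zakai, M. (1987). Some classes of
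global Cram\'er--Rao bounds. {\sl Ann. Statist.} {\bf 15}, 1421--1438.

\bibitem{EP} Efromovich, S., Pinsker, M. (1996). Sharp-optimal and adaptive
estimation for heteroscedastic nonparametric regression. {\sl Statist. Sinica}
{\bf 6}, 925--942.

\bibitem{GPa} Galtchouk, L., Pergamenshchikov, S. (2008a). Adaptive nonparametric
estimation in heteroscedastic regression models. Part 1: Sharp non-asymptotic oracle
inequalities. arXiv:0804.1716.

\bibitem{GPb} Galtchouk, L., Pergamenshchikov, S. (2008b). Adaptive nonparametric
estimation in heteroscedastic regression models. Part 2: Asymptotic efficiency.
arXiv:0804.1584. Cited as [GP].

\bibitem{GPc} Galtchouk, L., Pergamenshchikov, S. (2009). Adaptive asymptotically
efficient estimation in heteroscedastic nonparametric regression. {\sl J. Korean
Statist. Soc.} {\bf 38}; arXiv:1002.1537.

\bibitem{GL} Gill, R.D., Levit, B.Y. (1995). Applications of the van Trees
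inequality: a Bayesian Cram\'er--Rao bound. {\sl Bernoulli} {\bf 1}, 59--79.

\bibitem{GQ} Goldfeld, S.M., Quandt, R.E. (1972). {\sl Nonlinear Methods in
Econometrics}. North-Holland, Amsterdam.

\bibitem{Kn} Kneip, A. (1994). Ordered linear smoothers. {\sl Ann. Statist.}
{\bf 22}, 835--866.

\bibitem{Li} Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$,
cross-validation and generalized cross-validation: discrete index set.
{\sl Ann. Statist.} {\bf 15}, 958--975.

\bibitem{Nu} Nussbaum, M. (1985). Spline smoothing in regression models and
asymptotic efficiency in $L_2$. {\sl Ann. Statist.} {\bf 13}, 984--997.

\bibitem{Pi} Pinsker, M.S. (1980). Optimal filtering of square integrable signals in
Gaussian white noise. {\sl Problems Inform. Transmission} {\bf 16}, 120--133.

\bibitem{Yo} Young, E.H. (2026). The augmented van Trees inequality.
arXiv:2603.04686.

\end{thebibliography}

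\end{document}
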